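\documentclass{article}
\usepackage[totalwidth=400pt, totalheight=620pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathbf{a}}
\newcommand{\gI}{\mathbf{I}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Gor}{Gor}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\corank}{corank}

\begin{document}
\sloppy
\title{Irreducibility and rationality of the Gorenstein loci of
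multigraded Hilbert schemes in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:}
Let $k[x,y,z]$ be positively graded by an abelian group, where $k$ is
algebraically closed of characteristic different from $2$. We prove that the
Artinian Gorenstein quotients with a given Hilbert function form a smooth,
irreducible and rational variety, and we determine the Hilbert functions which
occur. This extends the theorems of Stanley and Diesel to all positive gradings.
The rationality appears to be new even for the standard grading. It implies that
every component of a Hilbert scheme of $\PP^N$, $N\geq 4$, which contains an
arithmetically Gorenstein subscheme of codimension three is rational.
\\
Along the way, we obtain a formula of Tutte--Berge type for the height of the
ideal of submaximal Pfaffians of a sparse generic alternating matrix.

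\section*{Introduction}
Let $k$ be an algebraically closed field of characteristic different from $2$.
Let $S=k[x_1,\dots,x_n]$ be graded by an abelian group $A$, generated by the
degrees $w_i$ of the variables. We allow torsion in $A$, but we assume that the
grading is \emph{positive}: there is a homomorphism $\ell:A\to\ZZ$ with
$\ell(w_i)>0$ for all $i$. Weighted polynomial rings are the basic examples. For
a function $H:A\to\NN$, Haiman and Sturmfels \cite{HS} constructed a projective
scheme $\Hilb^H_S$ whose points are the homogeneous ideals $I$ such that $S/I$
has Hilbert function $H$.

In two variables these schemes are smooth and irreducible. This is due to
Iarrobino \cite{Iarrobino} for ideals of finite colength in the standard grading,
to Evain \cite{Evain} for ideals of finite colength in any $\ZZ$-grading, and to
Maclagan and Smith \cite{MS} in general. In three variables they can be
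reducible \cite[Example 1.4]{HS}, and Maclagan and Smith ask for larger classes
of multigraded Hilbert schemes which are connected.

For the standard grading, the good behaviour persists in codimension three if
one keeps only the open subscheme $\Gor(H)\subset\Hilb^H_S$ of Gorenstein ideals
of height three. Using the structure theorem of Buchsbaum and Eisenbud \cite{BE},
Stanley \cite{Stanley} found the functions $H$ for which $\Gor(H)$ is not empty.
Diesel \cite{Diesel} found the possible Betti numbers and proved that $\Gor(H)$ is
irreducible, and Kleppe \cite{Kleppe} proved that it is smooth (see also
\cite{IK,KM}). In higher codimension, irreducibility fails \cite{Boij,IS}.

This leaves three questions. Which Hilbert functions occur when the grading is
not standard? Is $\Gor(H)$ still irreducible? Is it rational? The difficulty in
the first two is that $S$ may have no form at all in a given positive degree, or
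only forms with common zeros, so that the inequalities between degrees used by
Stanley and Diesel no longer decide anything. As for the third, Diesel's
parametrization shows that $\Gor(H)$ is unirational, but we know of no earlier
proof of rationality for all $H$, even in the standard grading. We answer the
three questions.

\begin{thm}\label{thm:main}
For every positive grading of $k[x,y,z]$ and every function $H$, the scheme
$\Gor(H)$ is either empty or a smooth, irreducible, rational variety. Corollary
\ref{coro:hilbert} gives a finite combinatorial test which decides between the
two cases.
\end{thm}

\begin{thm}\label{thm:standard}
For the standard grading in any number $n\geq3$ of variables, every nonempty
$\Gor(H)$ is rational. In particular, if $N\geq4$, an irreducible component of a
Hilbert scheme of $\PP^N$ which contains an arithmetically Gorenstein subscheme
of codimension three is rational.
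\end{thm}

\noindent
The number of variables in Theorem \ref{thm:main} cannot be increased, even if
the height stays equal to three: in Example \ref{ex:four} there are four variables
and $\Gor(H)$ has two connected components.

\medskip\noindent
\textbf{On the proof.}\\
We stratify $\Gor(H)$ by the degrees occurring in the minimal resolution, which we
call the format of the ideal. Ideals of a given format are parametrized by
alternating matrices, and this gives smoothness. As in Diesel's work, one can then
move from a stratum to a stratum with fewer generators until the format is
reduced, in the sense that no entry of the matrix off the diagonal has degree
zero. So the components correspond to the reduced formats which occur. The
Hilbert function does not always determine the reduced format. In three variables
it does, by a parity argument at a coordinate point (Proposition
\ref{prop:unique}).

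For rationality we set $z=0$. This defines a rational map from $\Gor(H)$ to a
multigraded Hilbert scheme of the plane, and the latter is rational because it has
a dense Bia\l ynicki-Birula cell. Modulo $z$, the alternating matrix factors as
$C\theta C^T$, where $C$ is a Hilbert--Burch matrix and $\theta$ is invertible.
By moving $C$ we see that the rational map is dominant (Proposition
\ref{prop:dominant}). By normalizing $\theta$ we identify its generic fibre with the
birational quotient of a vector space by a group of triangular matrices, and such
a quotient is rational (Proposition \ref{prop:fibre}).

Finally, to decide whether a format occurs, we evaluate the matrix on each orbit
of the torus $(k^*)^n$ in $k^n$. There it becomes a generic alternating matrix
with a prescribed pattern of zeros, and the problem becomes one about graphs.

\medskip\noindent
\textbf{By-products of the proof.}
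The generic alternating matrix supported on the edges of a graph is the Tutte
matrix of the graph. Its rank is given by the Tutte--Berge formula
\cite{Tutte,Berge}. For a graph of odd order, Theorem \ref{thm:graph} computes the
height of the ideal of its submaximal Pfaffians. The answer involves the even
components left by the removal of a set of vertices, as well as the odd ones. The
corresponding problem for maximal minors was solved by Giusti and Merle \cite{GM}.
Sparse symmetric matrices are treated in \cite{DK}, and some special sparse
alternating matrices in \cite{KV}.

From this formula we obtain all the graded Betti numbers of Gorenstein ideals of
height three, for every positive grading and in any number of variables (Theorem
\ref{thm:betti}).

\section{The subscheme $\Gor(H)$ and its Pfaffian parametrization}
This section adapts to our gradings some facts which are known for gradings by
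$\ZZ$ \cite{BE,Diesel,IK,Kleppe}. We give proofs, because we shall need them over
fields which are not algebraically closed.

\subsection{Formats}
We write $\mm$ for the ideal generated by the variables. If $\kappa$ is an extension
of $k$, a subscript $\kappa$ denotes extension of scalars. By a \emph{Gorenstein
ideal} we always mean a homogeneous ideal of height three whose quotient is
Gorenstein. Equivalently, the ideal has height three and its quotient has a free
resolution of length three whose last term has rank one. The height is determined
by $H$, and in a flat family a resolution extends to a neighbourhood. So $\Gor(H)$
is open in $\Hilb^H_S$.

Let $\phi$ be an alternating matrix of odd size $r=2m+1\geq3$ over a ring $\OO$. We
denote by $p(\phi)$ the row whose $i$-th entry is $(-1)^{i+1}$ times the Pfaffian
obtained by deleting the $i$-th row and column, and by $I(\phi)$ the ideal
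generated by these entries. For $g$ invertible, we have
\begin{equation}\label{eq:identities}
p(\phi)\,\phi=0,\qquad \adj\phi=p(\phi)^Tp(\phi),\qquad
p(g\phi g^T)=\det(g)\,p(\phi)\,g^{-1}.
\end{equation}
In particular there is a complex
\begin{equation}\label{eq:complex}
0\longrightarrow\OO\xrightarrow{\,p(\phi)^T}\OO^r\xrightarrow{\ \phi\ }\OO^r
\xrightarrow{\,p(\phi)\,}\OO .
\end{equation}
We use the theorem of Buchsbaum and Eisenbud \cite[Theorem 2.1]{BE} in the following
form, where $\OO$ is a noetherian local ring.
\begin{itemize}
\item If $I(\phi)$ is proper, its grade is at most $3$. If it has grade $3$ or is the
unit ideal, then (\ref{eq:complex}) is a resolution of $\OO/I(\phi)$. (One reduces
to the case of entries in the maximal ideal by splitting off invertible blocks of
size two.)
\item If $I$ has grade $3$ and $\OO/I$ has a minimal resolution of length three whose
last term has rank one, then $I=I(\phi)$ for some $\phi$ with entries in the
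maximal ideal.
\end{itemize}
In the second statement, (\ref{eq:identities}) allows us to arrange that $p(\phi)$ is
a unit times any prescribed row of minimal generators of $I$.

\begin{defi}
A \emph{format} is a sequence $\fa=(s;a_1,\dots,a_r)$ of elements of $A$, considered
up to the order of the $a_i$, such that $r=2m+1\geq3$, $\sum a_i=ms$ and
$0<\ell(a_i)<\ell(s)$ for all $i$. It is \emph{reduced} if $a_i+a_j\neq s$ whenever
$i\neq j$.
\end{defi}

Given a format, let $F=\bigoplus S(-a_i)$ and let $V(\fa)$ be the vector space of
alternating matrices with $\phi_{ij}\in S_{s-a_i-a_j}$. For $\phi\in V(\fa)$ the
complex (\ref{eq:complex}) is graded:
$$
0\longrightarrow S(-s)\longrightarrow F^*(-s)\longrightarrow F\longrightarrow S .
$$
We say that $\phi$ is \emph{minimal} if its entries are in $\mm$. When $\fa$ is
reduced, all the elements of $V(\fa)$ are minimal. Put
$$
N_\fa=1-\sum t^{a_i}+\sum t^{s-a_i}-t^s,\qquad
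N_H=\prod_{i=1}^n(1-t^{w_i})\sum_{a\in A}H(a)\,t^a .
$$
Let $V^\circ(\fa)\subset V(\fa)$ be the open set where the zero locus of $I(\phi)$ has
codimension at least three. On this set the complex is a resolution, so $S/I(\phi)$
has the Hilbert function $H$ defined by $N_H=N_\fa$. Since $N_\fa\neq0$, the ideal
$I(\phi)$ is proper, hence Gorenstein. We obtain a morphism
$$
\pi:V^\circ(\fa)\longrightarrow\Gor(H),\qquad\phi\longmapsto I(\phi).
$$
It is invariant under the group $\Gamma=\Aut(F)\times\GG_m$, which acts by
$(g,\lambda)\cdot\phi=\lambda\,g\phi g^T$. Here and below, maps of graded modules
have degree zero.

\subsection{The matrices which define a given ideal}

\begin{lm}\label{lm:homotopy}
Let $\OO$ be a ring in which $2$ is invertible, and suppose that (\ref{eq:complex}) is
exact. If $\psi$ is alternating and $p(\phi)\psi=0$, then
$\psi=\lambda\phi+\phi h\phi$ for some $\lambda\in\OO$ and some alternating matrix
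$h$.
\end{lm}
\begin{proof}
Put $f=p(\phi)$. By exactness $\psi=\phi\alpha$ for some matrix $\alpha$. Since
$\psi f^T=0$, the vector $\alpha f^T$ is in the kernel of $\phi$, so
$\alpha f^T=\lambda f^T$ for some $\lambda$. Then $f(\alpha-\lambda)^T=0$, so
$(\alpha-\lambda)^T=\phi\beta$ for some $\beta$. Thus $\psi=\lambda\phi+\phi h\phi$
with $h=-\beta^T$. As $\phi h\phi$ is alternating, we may replace $h$ by
$(h-h^T)/2$.
\end{proof}

\begin{prop}\label{prop:orbits}
Let $\kappa$ be any extension field of $k$.\\
a) Every Gorenstein ideal $I\subset S_\kappa$ is $I(\phi)$ for some format $\fa$ and
some minimal $\phi\in V^\circ(\fa)(\kappa)$.\\
b) Two minimal elements of $V^\circ(\fa)(\kappa)$ which define the same ideal are in
the same orbit of $\Gamma(\kappa)$.
\end{prop}
\begin{proof}
a) Let $f$ be a row of homogeneous minimal generators of $I$, of degrees
$a_1,\dots,a_r$. Over the local ring $\OO$ of $S_\kappa$ at $\mm$ there is an
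alternating matrix $\phi$, with entries in the maximal ideal, such that $p(\phi)$ is a
unit times $f$. After clearing denominators, $\phi$ has polynomial entries. Write
$\phi=\sum_{d\in A}\phi_d$, where the entry $(i,j)$ of $\phi_d$ has degree
$d-a_i-a_j$. Each $\phi_d$ is alternating and $f\phi_d=0$. By Lemma
\ref{lm:homotopy},
$$
\phi_d=\phi\,(\lambda_d+h_d\phi).
$$
If no $\lambda_d$ were a unit, we would have $\im\phi\subset\mm\im\phi$, which
contradicts Nakayama's lemma. So for some $s\in A$ the matrix $\phi_s$ is the
product of $\phi$ by an invertible matrix.

It follows that $p(\phi_s)\phi=0$, so $p(\phi_s)=uf$ with $u\in\OO$. It also follows
that $\phi_s$ and $\phi$ have the same ideal of minors of size $r-1$. By
(\ref{eq:identities}) this means $u^2I^2\OO=I^2\OO$, so $u$ is a unit. Being a
quotient of two homogeneous polynomials, $u$ is a nonzero constant. Hence
$I=I(\phi_s)$, and comparing degrees gives $\sum a_i=ms$. No $f_i$ is constant and no
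column of $\phi_s$ is zero, so $0<\ell(a_i)<\ell(s)$.

b) Let $\phi$ and $\psi$ be the two matrices. The rows $p(\phi)$ and $p(\psi)$ are
minimal systems of generators of the same ideal. After acting on $\phi$ by $\Aut(F)$,
we may suppose that they are proportional. Taking homogeneous components in Lemma
\ref{lm:homotopy}, we get $\psi=\lambda\phi+\phi h\phi$ with $\lambda\in\kappa$ and
$h:F\to F^*(-s)$ alternating. Since $\im\psi=\im\phi$, Nakayama's lemma gives
$\lambda\neq0$.

The endomorphism $\nu=\lambda^{-1}\phi h$ of $F$ has degree zero and entries in $\mm$,
so it is nilpotent. It satisfies $\nu\phi=\phi\nu^T$. The binomial series for
$g=(1+\nu)^{1/2}$ has coefficients in $\ZZ[1/2]$, so it defines an automorphism of $F$
which is a polynomial in $\nu$. Then
$\lambda g\phi g^T=\lambda g^2\phi=\psi$.
\end{proof}

The format in a) records the graded Betti numbers of $I$, so it is unique and does
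not change under field extension. We call it the \emph{format of $I$}.

\subsection{Smoothness}

\begin{prop}\label{prop:smooth}
The scheme $\Gor(H)$ is smooth, and $\pi:V^\circ(\fa)\to\Gor(H)$ is smooth at every
minimal matrix.
\end{prop}
\begin{proof}
The source of $\pi$ is smooth, and every closed point of $\Gor(H)$ comes from a minimal
matrix. So it is enough to show that the tangent map of $\pi$ at a minimal $\phi$ is
onto. Let $\epsilon^2=0$, and let $\tilde I\subset S[\epsilon]$ be a homogeneous flat
deformation of $I(\phi)$. It is generated by a homogeneous lift
$\tilde f=f+\epsilon f'$ of $f=p(\phi)$.

By flatness the minimal resolution lifts, so the structure theorem applies to
$\tilde I$ in the local ring $S_\mm[\epsilon]$. It gives an alternating matrix
$\tilde\chi$ such that $p(\tilde\chi)$ is a unit times $\tilde f$. Let $\chi$ be its
reduction modulo $\epsilon$. By Lemma \ref{lm:homotopy},
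$\phi=\lambda\chi+\chi h\chi$ over $S_\mm$. The matrix
$\lambda\tilde\chi+\tilde\chi h\tilde\chi$ is then an alternating lift of $\phi$ killed
by $\tilde f$. In other words, $f'\phi$ lies in the localization at $\mm$ of the graded
module $\{f\psi:\psi\text{ alternating}\}$. As $f'\phi$ is homogeneous, it lies in this
module itself. So there is $\phi'\in V(\fa)$ with $\tilde f\,(\phi+\epsilon\phi')=0$.

The complex (\ref{eq:complex}) of $\phi+\epsilon\phi'$ is exact, because it is exact
modulo $\epsilon$. Therefore $\tilde f=u\,p(\phi+\epsilon\phi')$ with $u\equiv1$ modulo
$\epsilon$, and $\tilde I=I(\phi+\epsilon\phi')$.
\end{proof}

\section{Reduced formats and irreducibility}
We first index the components of $\Gor(H)$ by formats, in any number of variables.
We then show that in three variables only one format is left.

\begin{prop}\label{prop:components}
The irreducible components of $\Gor(H)$ are in bijection with the reduced formats $\fa$
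such that $N_\fa=N_H$ and $V^\circ(\fa)\neq\emptyset$. The ideals of format $\fa$ form a
dense open subset of the corresponding component.
\end{prop}
\begin{proof}
Let $\fa$ be such a format. All the matrices in $V^\circ(\fa)$ are minimal, so
$\pi(V^\circ(\fa))$ is the set of ideals of format $\fa$. It is irreducible, and it is
open by Proposition \ref{prop:smooth}. So it is dense in a component. Distinct formats
give disjoint open sets, hence distinct components.

Conversely, let $X$ be a component. By smoothness it is a connected component. Choose in
$X$ an ideal with the least possible number of generators, and let $\fa$ be its format.
Then $\pi(V^\circ(\fa))\subset X$. If $\fa$ were not reduced, a general
$\phi\in V^\circ(\fa)$ would have a nonzero constant entry, and $I(\phi)$ would need
fewer generators. So $\fa$ is reduced.
\end{proof}

Let us see what $N_H$ says about a reduced format $\fa$ with $N_\fa=N_H$. The element $s$
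is the exponent of $N_H$ on which $\ell$ is largest. Let $a\notin\{0,s\}$ satisfy
$2a\neq s$. At most one of $a$ and $s-a$ occurs among the $a_i$, so
\begin{equation}\label{eq:read}
\#\{i:a_i=a\}=\max\bigl(0,\ -\text{coefficient of $t^a$ in $N_H$}\bigr).
\end{equation}
There remains the finite set
$$
\Theta=\{a\in A:2a=s\}.
$$
Each element of $\Theta$ occurs at most once among the $a_i$, and it contributes nothing
to $N_\fa$. Thus two reduced formats with the same numerator differ only on the set
$\Delta\subset\Theta$ of the elements which occur in exactly one of them.

\begin{lm}\label{lm:four}
If two distinct reduced formats have the same numerator, then $|\Delta|\geq4$. In
particular, if $A$ has at most one element of order two, every nonempty $\Gor(H)$ is
irreducible.
\end{lm}
\begin{proof}
Let the formats have sizes $2m+1$ and $2m'+1$. Write $\Delta=\Delta_1\sqcup\Delta_2$,
according to the format in which an element occurs. Then
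$|\Delta_1|-|\Delta_2|=2(m-m')$, so $|\Delta|$ is even, and
$\sum_{\Delta_1}a-\sum_{\Delta_2}a=(m-m')s$. Adding $2\sum_{\Delta_2}a=|\Delta_2|s$, we
find
$$
\sum_{a\in\Delta}a=\frac{|\Delta|}{2}\,s .
$$
If $\Delta$ consisted of two elements $a\neq a'$, this would give $a+a'=s=2a$, which is
absurd. For the last claim, note that $\Theta$ is empty or a coset of the $2$-torsion
subgroup of $A$.
\end{proof}

\begin{prop}\label{prop:unique}
If $n=3$, every nonempty $\Gor(H)$ is irreducible.
\end{prop}
\begin{proof}
Let $\phi\in V^\circ(\fa)$. The zero locus of $I(\phi)$ is the origin, so the value
$\phi(\xi)$ at $\xi=(1,0,0)$ has corank one. Its entry $(i,j)$ vanishes unless
$a_i+a_j\equiv s$ modulo $\ZZ w_1$. Hence, for each $a\in\Theta$, the indices $i$ with
$a_i\equiv a$ modulo $\ZZ w_1$ span a direct summand of the alternating matrix
$\phi(\xi)$. Distinct elements of $\Theta$ are distinct modulo $\ZZ w_1$, because their
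difference has order two and $w_1$ has infinite order. An alternating matrix of odd size
is singular, so at most one of these summands has odd size.

Now suppose that two distinct reduced formats occur in $\Gor(H)$. For $a\in\Delta$, the
sizes of the two summands attached to $a$ differ by one, so one of them is odd. This can
happen at most once for each format. Thus $|\Delta|\leq2$, which contradicts Lemma
\ref{lm:four}.
\end{proof}

\section{Rationality}
Let $R=k[x_1,\dots,x_{n'}]$ with $n'<n$. We regard $R$ both as a subring and as a quotient
of $S$, and we denote the passage from $S$ to $R$ by a bar. Let $X$ be a component of
$\Gor(H)$, with reduced format $\fa$ and function field $K$. Let $\gI\subset S_K$ be the
ideal at the generic point of $X$, and let $h$ be the Hilbert function of
$R_K/\bar\gI$. We treat two situations together:
\begin{itemize}
\item[(i)] $n=3$ and $n'=2$, so that $\bar\gI$ has height two;
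\item[(ii)] $n'=3$ and $\bar\gI$ has height three.
\end{itemize}
In both, $\bar\gI$ has finite colength, and $I\mapsto\bar I$ defines a morphism
$\rho:X'\to\Hilb^h_R$ on a dense open set $X'\subset X$. In situation (ii) the ideal
$\bar\gI$ is Gorenstein of format $\fa$, and we shrink $X'$ so that $\rho$ takes its
values in the Gorenstein locus $\Gor_R(h)$ of $\Hilb^h_R$. We study the image of $\rho$,
then its generic fibre.

\subsection{The image of the restriction map}
We recall that $\Hilb^h_{k[x,y]}$ is smooth and irreducible for every grading
\cite[Theorem 1.1]{MS}.

In situation (i), let $\kappa$ be an extension of $k$ and let
$f:\bar F_\kappa\to R_\kappa$ be a map whose image is a proper ideal of finite colength.
Its kernel $P$ is a graded free module of rank $r-1$. Write $C:P\to\bar F_\kappa$ for the
inclusion. By the Hilbert--Burch theorem \cite[Theorem 20.15]{Eisenbud}, $f$ is a nonzero
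constant times the row $d(C)$ of signed maximal minors of $C$.

\begin{lm}\label{lm:factor}
If $\phi\in V(\fa)(\kappa)$ satisfies $f\bar\phi=0$, there is a unique
$\theta:P^*(-s)\to P$ such that $\bar\phi=C\theta C^T$. It is alternating, it depends
linearly on $\phi$, and $p(\bar\phi)=\Pf(\theta)\,d(C)$. If $I(\bar\phi)$ has height two,
then $\Pf(\theta)$ is a nonzero constant.
\end{lm}
\begin{proof}
From $f\bar\phi=0$ we get $\bar\phi=C\alpha$. Since $\bar\phi f^T=0$ and $C$ is injective,
$f\alpha^T=0$. So $\alpha^T=C\theta^T$ for some $\theta$. The injectivity of $C$ gives
uniqueness, hence linearity and $\theta^T=-\theta$. If $C_i$ is $C$ without its $i$-th
row, then $\Pf(C_i\theta C_i^T)=\det(C_i)\Pf(\theta)$, which is the formula for
$p(\bar\phi)$. Finally, the generators of an ideal of height two have no common factor.
\end{proof}

\begin{prop}\label{prop:dominant}
The morphism $\rho$ dominates $\Hilb^h_R$ in situation (i), and $\Gor_R(h)$ in situation
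(ii).
\end{prop}
\begin{proof}
In situation (ii), the linear map $\phi\mapsto\bar\phi$ is onto the space of matrices of
format $\fa$ over $R$. As $\fa$ is reduced, this space dominates $\Gor_R(h)$ by
Propositions \ref{prop:components} and \ref{prop:unique}.

In situation (i), choose a closed point $\phi\in\pi^{-1}(X')$ and apply Lemma
\ref{lm:factor} with $f=p(\bar\phi)$. We get
$$
\phi=C\theta C^T+z\psi,\qquad\Pf(\theta)\in k^*,
$$
where $z=x_3$. Let $\OO$ be the local ring of $\Hilb^h_R$ at $I(\bar\phi)$. By flatness,
the resolution $0\to P\to\bar F\to R$ lifts to a graded resolution of the universal
quotient over $\OO$. Let $\tilde C$ be the lift of $C$, and put
$$
\tilde\phi=\tilde C\theta\tilde C^T+z\psi .
$$
This is an $\OO$-point of $V(\fa)$ which reduces to $\phi$, so it factors through the open
set $\pi^{-1}(X')$. Modulo $z$, its row of Pfaffians is $\Pf(\theta)\,d(\tilde C)$. Over
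the fraction field of $\OO$, this row generates the universal ideal, by the Hilbert--Burch
theorem. So the generic point of $\Hilb^h_R$ is in the image of $\rho$.
\end{proof}

\subsection{The generic fibre}
From now on $\kappa\subset K$ is the residue field of the image under $\rho$ of the generic
point of $X$, and $J\subset R_\kappa$ is the corresponding ideal. Thus $J_K=\bar\gI$. We
shall use the following theorem of Miyata \cite{Miyata}: if an abstract group acts linearly
on a finite dimensional vector space $W$ over a field $\kappa$ and preserves a complete
flag, then the field of invariants in $\kappa(W)$ is purely transcendental over $\kappa$.

\begin{prop}\label{prop:fibre}
In situations (i) and (ii), the field $K$ is purely transcendental over $\kappa$.
\end{prop}
\begin{proof}
\emph{Step 1: a linear space of matrices.}
The ideal $J_K$, hence also $J$, can be generated by elements of degrees $a_1,\dots,a_r$.
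So we can split the basis of $\bar F_\kappa$ in two parts, giving
$\bar F_\kappa=P_0\oplus Q$, and choose a surjection $f:\bar F_\kappa\to J$ which vanishes
on $Q$ and sends the basis of $P_0$ to minimal generators of $J$. In situation (ii) we have
$Q=0$. Put $Q_0=Q/\mm Q$ and
$$
W=\{\phi\in V(\fa)_\kappa:f\bar\phi=0\},\qquad
\Gamma_f=\{(g,\lambda)\in\Gamma_\kappa:f\bar g=f\}.
$$
The group $\Gamma_f$ acts linearly on $W$. If $(g,\lambda)\in\Gamma_f$, the reduction of $g$
modulo $\mm$ preserves $Q_0$ and is the identity on the quotient $J/\mm J$. We denote by
$g_Q$ its restriction to $Q_0$.

Let $\phi$ be a point of $W$, over any extension of $\kappa$, such that $I(\bar\phi)$ has
finite colength. Then $\bar\phi$ has rank $r-1$, and the rows $p(\bar\phi)$ and $f$ both
annihilate it. Neither row has a common factor, so
\begin{equation}\label{eq:prop}
p(\bar\phi)\text{ is a nonzero constant times }f .
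\end{equation}

By Proposition \ref{prop:orbits}, $\gI=I(\phi_K)$ for some $\phi_K\in V^\circ(\fa)(K)$. Two
surjections $\bar F_K\to J_K$ differ by an automorphism of $\bar F_K$, since each of them is
the direct sum of a minimal free cover and a zero map. This automorphism extends to $F_K$.
By (\ref{eq:identities}) we may therefore suppose that $\phi_K\in W(K)$.

\emph{Step 2: a normalization.}
We construct a $\kappa$-linear map $\mu$ from $W$ to the graded endomorphisms of $Q_0$ such
that $\mu(\phi_K)$ is invertible and
\begin{equation}\label{eq:mu}
\mu\bigl((g,\lambda)\cdot\phi\bigr)=\lambda\,g_Q\,\mu(\phi)
\qquad\text{for }(g,\lambda)\in\Gamma_f .
\end{equation}
If $Q=0$ there is nothing to do, so we are in situation (i). The kernel of $f$ is
$P=P_1\oplus Q$ with $P_1\subset\mm P_0$. For $\phi\in W$, write $\bar\phi=C\theta C^T$ as
in Lemma \ref{lm:factor}. Because $\fa$ is reduced, the block of $\theta$ indexed by
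$Q\times Q$ has no constant term. Thus
$$
\theta\equiv\begin{pmatrix}*&-b^T\\ b&0\end{pmatrix}\pmod{\mm},
$$
where the constant matrix $b=b(\phi)$ is linear in $\phi$. We view $b$ as a graded map
$(P_1/\mm P_1)^*(-s)\to Q_0$.

If $(g,\lambda)\in\Gamma_f$, then $\bar g=1+C\beta$ for some $\beta:\bar F\to P$. So
$\bar gC=Cg'$ with $g'=1+\beta C$, and $\theta$ is changed into $\lambda g'\theta g'^T$.
Modulo $\mm$, the map $C$ is zero on $P_1$ and the identity on $Q$. Therefore
$$
g'\equiv\begin{pmatrix}1&*\\0&g_Q\end{pmatrix}\pmod{\mm},
$$
and $b$ is changed into $\lambda g_Qb$.

For $\phi=\phi_K$ the Pfaffian of $\theta$ is a nonzero constant, so $b(\phi_K)$ is onto. The
graded maps $\iota:Q_0\to(P_1/\mm P_1)^*(-s)$ for which $b(\phi_K)\iota$ is invertible thus
form a nonempty open subset of a vector space over $K$. Since $\kappa$ is infinite, one of
them is defined over $\kappa$. We fix it and set $\mu(\phi)=b(\phi)\iota$.

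\emph{Step 3: a triangular group.}
Put
$$
W_1=\{\phi\in W:\mu(\phi)\text{ is scalar}\},\qquad
B=\{(g,\lambda)\in\Gamma_f:g_Q\text{ is scalar}\}.
$$
By (\ref{eq:mu}), $B$ acts linearly on the vector space $W_1$. It preserves the open set
$W_1^\circ$ of those $\phi\in W_1\cap V^\circ(\fa)$ for which $\mu(\phi)$ is invertible and
$I(\bar\phi)$ has finite colength. Acting by the constant matrix $1\oplus\mu(\phi_K)^{-1}$,
we may suppose that $\phi_K\in W_1^\circ(K)$.

The group $B$ is an open subset of an affine space over $\kappa$, so $B(\kappa)$ is dense in
it. The pairs $(g,1)$ with $g_Q=1$ form a normal subgroup $B_u$ of $B(\kappa)$. Such a $g$ is
unipotent modulo $\mm$, hence unipotent, so $B_u$ acts on $W_1$ by unipotent transformations.
The group $B(\kappa)$ is generated by $B_u$ and by the group $T$ of pairs
$(1\oplus\lambda'\,\mathrm{id}_Q,\lambda)$, and $T$ acts diagonalizably over $\kappa$. In a
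nonzero quotient representation of $W_1$, the fixed space of $B_u$ is nonzero by Kolchin's
theorem, and it contains an eigenvector of $T$. By induction, $B(\kappa)$ preserves a
complete flag in $W_1$.

\emph{Step 4: $K$ is the field of invariants.}
Let $\Omega$ be an extension of $\kappa$ and let $\phi,\psi\in W_1^\circ(\Omega)$ define the
same ideal. We claim that they are in the same orbit of $B(\Omega)$. By Proposition
\ref{prop:orbits}, $\psi=\lambda g\phi g^T$. By (\ref{eq:identities}) and (\ref{eq:prop}),
$f\bar g=uf$ for some $u\in\Omega^*$. Replacing $(g,\lambda)$ by $(u^{-1}g,u^2\lambda)$, we
get an element of $\Gamma_f$. Then (\ref{eq:mu}) shows that $g_Q$ is scalar, as claimed.

Let $L=\kappa(W_1)$ and let $\phi_L\in W_1^\circ(L)$ be the generic point. Since $\pi$ sends
$\phi_K$ to the generic point of $X$, it does the same with $\phi_L$. This gives a
$k$-embedding $j:K\to L$ which carries $\gI$ to $I(\phi_L)$. By (\ref{eq:prop}) we have
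$I(\bar\phi_L)=J_L$. So $j|_\kappa$ and the inclusion $\kappa\subset L$ define the same
$L$-point of $\Hilb^h_R$, and they are equal. We may thus write $\kappa\subset K\subset L$.

The elements of $K$ are invariant under $B(\kappa)$, because $\pi$ is. Conversely, let
$\zeta\in L$ be invariant under $B(\kappa)$. By density, this rational function and its
domain of definition are invariant under the algebraic group $B$. The points $\phi_L$ and
$\phi_K$ of $W_1^\circ(L)$ define the same ideal, so they are in the same orbit. Hence $\zeta$
is defined at $\phi_K$, and
$$
\zeta=\zeta(\phi_L)=\zeta(\phi_K)\in K .
$$
So $K=\kappa(W_1)^{B(\kappa)}$, and Miyata's theorem applies.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Smoothness and irreducibility are Propositions \ref{prop:smooth} and \ref{prop:unique}. By
Propositions \ref{prop:dominant} and \ref{prop:fibre} in situation (i), $\Gor(H)$ is birational
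to the product of $\Hilb^h_{k[x,y]}$ with an affine space. The variety $\Hilb^h_{k[x,y]}$ is
smooth, irreducible and projective. The torus $(k^*)^2$ acts on it with finitely many fixed
points, the monomial ideals, and a general one-parameter subgroup has the same fixed points. By
Bia\l ynicki-Birula \cite{BB}, it has a dense cell isomorphic to an affine space. (For
$\ZZ$-gradings these cells are described explicitly in \cite{Evain}.) So $\Gor(H)$ is rational.
The test for emptiness is established in Section \ref{sec:hilbert}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:standard}]
We may suppose $n>3$. The scheme $\Gor(H)$ is irreducible by Lemma \ref{lm:four}, and it is
stable under linear changes of coordinates. So the zero locus of its generic ideal meets
$x_4=\dots=x_n=0$ only at the origin, and we are in situation (ii). By Propositions
\ref{prop:dominant} and \ref{prop:fibre}, $\Gor(H)$ is birational to the product of $\Gor_R(h)$
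with an affine space. It is therefore rational by Theorem \ref{thm:main}.

If $n=N+1\geq5$, the quotients $S/I$ have depth at least two. In that case the natural morphism
from $\Gor(H)$ to the Hilbert scheme of $\PP^N$ is an open immersion \cite{Ellingsrud,KM}. This
gives the second assertion.
\end{proof}

\section{Pfaffians of sparse alternating matrices}
This section can be read on its own. Let $G$ be a graph on the vertices $1,\dots,r$, where
$r\geq3$ is odd. Let $E(G)$ be the space of alternating matrices over $k$ such that
$\phi_{ij}=0$ whenever $ij$ is not an edge. The zero locus of the submaximal Pfaffians is the
nonempty cone
$$
Z(G)=\{\phi\in E(G):\corank\phi\geq3\}.
$$
We compute its codimension $c(G)$ in $E(G)$, which is at most $3$.

For a set $U$ of vertices, let $o(U)$ and $e(U)$ be the numbers of connected components of $G-U$
having respectively an odd and an even number of vertices. The integer $\delta(U)=o(U)-|U|$ is
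odd. Put
$$
\eta(U)=\begin{cases}
0&\text{if }\delta(U)\geq3,\\
1&\text{if }\delta(U)=1\text{ and }e(U)\geq1,\\
2&\text{if }\delta(U)=1,\ e(U)=0\text{ and }U\neq\emptyset,\\
2&\text{if }\delta(U)=-1\text{ and }e(U)\geq2,\\
3&\text{otherwise.}
\end{cases}
$$

\begin{thm}\label{thm:graph}
We have $c(G)=\min_U\eta(U)$, where $U$ runs through all sets of vertices.
\end{thm}

The description of the case $c(G)=0$ is contained in the Tutte--Berge formula. The theorem is
the conjunction of Lemmas \ref{lm:upper} and \ref{lm:lower}.

\begin{lm}\label{lm:upper}
For every $U$, we have $c(G)\leq\eta(U)$.
\end{lm}
\begin{proof}
Let $\phi'$ be the submatrix of $\phi$ indexed by $G-U$. It is the direct sum of its blocks
$\phi_D$, one for each component $D$ of $G-U$. A vector of $\ker\phi'$, extended by zero, lies in
$\ker\phi$ as soon as it satisfies $|U|$ linear equations. So
$$
\corank\phi\geq\corank\phi'-|U| .
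$$
Each odd block has corank at least one. Each even block has corank at least two where its
Pfaffian vanishes, and this is one homogeneous equation. This settles all the cases except
$\delta(U)=1$, $e(U)=0$, $U\neq\emptyset$.

In that case there are $|U|+1$ blocks, all odd. Let $p_D$ be the column $p(\phi_D)^T$ extended by
zero, with the convention $p(\phi_D)=1$ if $D$ is a single vertex. Let $M$ be the matrix of size
$|U|\times(|U|+1)$ whose columns are the restrictions to $U$ of the vectors $\phi\,p_D$. The locus
where $M$ does not have maximal rank contains $0$, so it has codimension at most two. We show that
it is contained in $Z(G)$. If all the $p_D$ are nonzero, the kernel of $M$ gives two independent
vectors in $\ker\phi$, and the corank is at least three since it is odd. If some $p_D$ is zero,
then $\corank\phi'\geq|U|+3$, and again $\phi\in Z(G)$.
\end{proof}

\begin{lm}\label{lm:lower}
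There is a set $U$ with $\eta(U)\leq c(G)$.
\end{lm}
\begin{proof}
We may suppose that $c=c(G)\leq2$.

\emph{Step 1: a partition of the vertices.}
Let $\phi$ be a general point of a component $Z$ of $Z(G)$ of codimension $c$. Near $\phi$, the
variety $Z$ is smooth and the kernels form a vector bundle on it. Differentiating the equation
$\xi^T\phi\,\xi'=0$ for two local sections $\xi,\xi'$ of this bundle, we see that every tangent
vector to $Z$ at $\phi$ restricts to the zero form on $\ker\phi$. So the image of the restriction map
$E(G)\to\Lambda^2(\ker\phi)^*$ has dimension at most two. The Grassmannian of planes in $\ker\phi$
is projective of dimension at least two. It therefore contains a plane which is isotropic for all
the elements of $E(G)$.

Write a basis of this plane as an $r\times2$ matrix $v$, with rows $v_i\in k^2$. Then $\phi v=0$,
and $v_i\wedge v_j=0$ for every edge $ij$. Group the vertices with $v_i\neq0$ according to the line
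$kv_i$. We get nonempty sets $X_1,\dots,X_t$, with $t\geq2$, and no edge joins two of them. Call
$(X_1,\dots,X_t)$ the type of $v$. There are finitely many types. So we can fix one for which the
constructible set
$$
Z'=\{\phi\in E(G):\phi v=0\text{ for some $v$ of this type}\}
$$
has codimension at most $c$.

Among the vertices outside $X=\bigcup X_d$, let $U_d$ be the set of those adjacent to $X_d$ and to no
other $X_{d'}$. Let $U'$ be the set of those adjacent to at least two of the $X_d$. Let $o_d$ and
$e_d$ be the numbers of odd and even components of the graph induced on $X_d$. Put
$$
u=|U'|,\qquad\tau_d=o_d-|U_d|,\qquad e=\sum e_d .
$$

\emph{Step 2: three inequalities.}
Fix $v$ of the given type, and consider $\phi v=0$ as a linear system in $\phi$. On a component $D$ of
$X_d$, the rows $v_i$ are nonzero multiples $\xi_i$ of one vector, and the equations read
$\sum_{j\in D}\phi_{ij}\xi_j=0$ for $i\in D$. In the unknowns $\xi_i\xi_j\phi_{ij}$ their matrix is the
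oriented incidence matrix of the connected graph $D$, so they have rank $|D|-1$. A vertex of $U_d$ gives
one more equation, and a vertex of $U'$ gives two. These groups of equations involve disjoint sets of
edges, so the total rank is
$$
|X|-\sum(\tau_d+e_d)+2u .
$$
The matrices $v$ of the given type form a variety of dimension $|X|+t$. The group $GL_2$ acts freely on
the fibres of $(\phi,v)\mapsto\phi$. Hence
\begin{equation}\label{eq:A}
c\geq2u+4-\sum_d(1+\tau_d+e_d).
\end{equation}

Next fix $d$, and project $Z'$ to the coordinates given by the edges which lie in $X_d$ or join $X_d$ to
$U_d$. Repeat the count with the vector $\xi\in(k^*)^{X_d}$ in place of $v$, and $\GG_m$ in place of
$GL_2$. It shows that the projection has codimension at least $1-\tau_d-e_d$. The projection also has
codimension at least $e_d$. Indeed, for an even component $D$, the pairs $(\phi_D,\xi)$ with
$\xi\in(k^*)^D$ and $\phi_D\xi=0$ form a variety of dimension $\dim E(D)+1$, while the nonempty fibres over
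$E(D)$ have dimension at least two by parity. Different values of $d$ use disjoint sets of edges, so
\begin{equation}\label{eq:B}
c\geq\sum_d\max(e_d,\,1-\tau_d-e_d).
\end{equation}

Finally, for $\Sigma\subset\{1,\dots,t\}$ put $U_\Sigma=U'\cup\bigcup_{d\in\Sigma}U_d$. The components of
the sets $X_d$ with $d\in\Sigma$ are components of $G-U_\Sigma$. So
\begin{equation}\label{eq:C}
\delta(U_\Sigma)\geq\sum_{d\in\Sigma}\tau_d-u,\qquad e(U_\Sigma)\geq\sum_{d\in\Sigma}e_d .
\end{equation}

\emph{Step 3: the choice of $U$.}
Let $\Pi=\{d:\tau_d\geq1\}$, let $\tau=\sum_{d\in\Pi}\tau_d$, and let $t_0$ be the number of indices with
$\tau_d=0$. An index outside $\Pi$ contributes at least one to (\ref{eq:B}). So $t_0\leq t-|\Pi|\leq c$, and
also $e\leq c$. Since $1+\tau_d\leq2\tau_d$ on $\Pi$, (\ref{eq:A}) gives
\begin{equation}\label{eq:D}
2\tau\geq2u+4-c-t_0-e .
\end{equation}

If $c=0$, then $\tau\geq u+2$. By (\ref{eq:C}) and parity $\delta(U_\Pi)\geq3$, so $\eta(U_\Pi)=0$.

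If $c=1$, then $\tau\geq u+1$, so $\delta(U_\Pi)\geq1$. Thus $\eta(U_\Pi)\leq1$, unless $\delta(U_\Pi)=1$ and
$e(U_\Pi)=0$. In that event $\tau=u+1$, and the only components of $G-U_\Pi$ are the odd components of the
$X_d$ with $d\in\Pi$. Then every index is in $\Pi$ and $t_0=e=0$, which contradicts (\ref{eq:D}).

If $c=2$, suppose that $\eta(U)=3$ for all $U$. Taking $U=\emptyset$, we see that $G$ is connected. As
$t\geq2$, the set $U_\Sigma$ is then nonempty for every nonempty $\Sigma$. So $\delta(U_\Sigma)\leq-1$, and
$\delta(U_\Sigma)\leq-3$ if $e(U_\Sigma)\geq2$. By (\ref{eq:C}), for $\Sigma\neq\emptyset$,
\begin{equation}\label{eq:E}
\sum_{d\in\Sigma}\tau_d\leq u-1,\qquad\text{and}\qquad
\sum_{d\in\Sigma}\tau_d\leq u-3\ \text{ if }\sum_{d\in\Sigma}e_d\geq2 .
\end{equation}
Suppose first that $\Pi\neq\emptyset$. Then $\tau\leq u-1$, and (\ref{eq:D}) forces $\tau=u-1$ and $t_0=e=2$.
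All the indices outside $\Pi$ have $\tau_d=0$, so the set $\Sigma$ of all indices violates (\ref{eq:E}).

Suppose now that $\Pi=\emptyset$. Then $t=2$ and both terms of (\ref{eq:B}) are equal to one. By (\ref{eq:A}),
$\tau_1+\tau_2\geq2u-e$. This is compatible with (\ref{eq:E}) only if $u=0$ and $e=1$. But then the index $d$
with $e_d=0$ has $\tau_d=0$, and $\Sigma=\{d\}$ violates (\ref{eq:E}).
\end{proof}

\begin{rem}\label{rem:hamilton}
If $G$ has a Hamiltonian cycle, then $G$ is connected and $o(U)+e(U)\leq|U|$ for $U\neq\emptyset$, so $c(G)=3$.
On the other hand, it is not enough that all the submaximal Pfaffians be nonzero. For two triangles with a
common vertex $i$, the set $U=\{i\}$ has $\delta(U)=-1$ and $e(U)=2$, and $c(G)=2$.
\end{rem}

\section{Description of the Betti numbers and of the Hilbert functions}\label{sec:hilbert}
We return to a positive grading of $S=k[x_1,\dots,x_n]$, with $n\geq3$, and we determine which formats occur.
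For a format $\fa$ and a subset $\sigma\subset\{1,\dots,n\}$, let $G_\sigma(\fa)$ be the graph on $1,\dots,r$ in
which two vertices $i\neq j$ are adjacent when $s-a_i-a_j$ is the degree of a nonconstant monomial in the
variables indexed by $\sigma$.

\begin{thm}\label{thm:betti}
A format $\fa$ is the format of a Gorenstein ideal of $S$ if and only if
\begin{equation}\label{eq:criterion}
c\bigl(G_\sigma(\fa)\bigr)\geq|\sigma|+3-n\qquad\text{for all }\sigma\subset\{1,\dots,n\},
\end{equation}
where $c$ is given by Theorem \ref{thm:graph}. Only the subsets which omit at most two variables impose a
condition.
\end{thm}
\begin{proof}
Write $G_\sigma=G_\sigma(\fa)$. Let $\phi\in V^\circ(\fa)$ be minimal. Evaluation of $\phi$ on the coordinate
subspace $k^\sigma$ is a morphism $k^\sigma\to E(G_\sigma)$ which sends $0$ to $0$. A component of $Z(G_\sigma)$
of codimension $c(G_\sigma)$ is a cone, so its preimage is not empty. As $E(G_\sigma)$ is smooth, this preimage
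has dimension at least $|\sigma|-c(G_\sigma)$. It lies in the zero locus of $I(\phi)$, which has dimension
$n-3$. This proves (\ref{eq:criterion}).

Conversely, assume (\ref{eq:criterion}). Let $V_\mm\subset V(\fa)$ be the space of minimal matrices, and let
$O_\sigma\subset k^n$ be the set of points whose nonzero coordinates are exactly those indexed by $\sigma$. For
$\xi\in O_\sigma$, evaluation at $\xi$ is a surjective linear map $V_\mm\to E(G_\sigma)$. So
$$
\dim\{(\phi,\xi)\in V_\mm\times O_\sigma:\phi(\xi)\in Z(G_\sigma)\}
=\dim V_\mm+|\sigma|-c(G_\sigma)\leq\dim V_\mm+n-3 .
$$
For a general $\phi\in V_\mm$, the zero locus of $I(\phi)$ therefore meets every $O_\sigma$ in dimension at most
$n-3$. Hence $\phi\in V^\circ(\fa)$, and $I(\phi)$ has format $\fa$.
\end{proof}

Together with Proposition \ref{prop:components}, this gives the following.

\begin{coro}\label{coro:hilbert}
The components of $\Gor(H)$ are in bijection with the reduced formats $\fa$ which satisfy $N_\fa=N_H$ and
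(\ref{eq:criterion}). In particular, $H$ is the Hilbert function of a graded Artinian Gorenstein quotient of
$k[x,y,z]$ if and only if there is a reduced format $\fa$ with $N_\fa=N_H$ such that
$$
c\bigl(G_\sigma(\fa)\bigr)\geq|\sigma|
$$
for each of the seven nonempty sets $\sigma$ of variables.
\end{coro}

The formats to be tested are read off from $N_H$ by (\ref{eq:read}), up to the choice of a subset of $\Theta$. By
Lemma \ref{lm:four} there is at most one of them for a weighted polynomial ring.

\begin{rem}
For the standard grading we recover the classical inequalities \cite{BE,Diesel}. All the graphs $G_\sigma$ with
$\sigma\neq\emptyset$ are equal, and $ij$ is an edge when $a_i+a_j<s$. Order the degrees so that
$a_1\leq\dots\leq a_r$. If $a_i+a_{r+2-i}<s$ for $2\leq i\leq m+1$, then $1,r,2,r-1,\dots,m+1$ is a Hamiltonian
cycle, so the format occurs. If the inequality fails for some $i$, then removing $U=\{1,\dots,i-1\}$ isolates the
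last $i-1$ vertices. So $\delta(U)\geq1$, and the format does not occur.
\end{rem}

We end with the example announced in the introduction.

\begin{ex}\label{ex:four}
Let $A=\ZZ\times(\ZZ/2)^2$, and write $(\ZZ/2)^2=\{0,\alpha,\beta,\gamma\}$. Take four variables, of degrees
$(1,0),(1,\alpha),(1,\beta),(1,\gamma)$. Let $\fa$ be the format with $s=(20,0)$ and degrees
$$
(8,0),\ (8,0),\ (8,\alpha),\ (8,\beta),\ (8,\gamma).
$$
Let $\fa'$ be obtained by adding the four elements $(10,0),(10,\alpha),(10,\beta),(10,\gamma)$ of $\Theta$. Both
formats are reduced, and $N_\fa=N_{\fa'}$.

If $|\sigma|\geq3$, the monomials of total degree $2$ or $4$ in the variables of $\sigma$ take all four values in
$(\ZZ/2)^2$. So $G_\sigma(\fa)$ is the complete graph on five vertices, and $G_\sigma(\fa')$ is obtained by joining
four new vertices to these five. Both graphs are Hamiltonian, so $c=3$ by Remark \ref{rem:hamilton}.

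If $|\sigma|=2$, these monomials take the values of a subgroup of order two, and each graph splits according to
its two cosets. The first five vertices form a triangle and an edge. In $G_\sigma(\fa')$, two of the new vertices
are joined to the whole triangle, and the other two to both ends of the edge. Both graphs have a matching which
misses only one vertex, so $c\geq1$.

Thus both formats satisfy (\ref{eq:criterion}). By Lemma \ref{lm:four} there is no third reduced format with the
same numerator. So $\Gor(H)$ has exactly two connected components.
\end{ex}

\end{document}
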